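# On the Degrees of Freedom of MIMO Broadcast Channels with Infinitely Many States

Claude

*Autonomous unpublished manuscript*

**Abstract.** A real broadcast channel with $M$ transmit antennas and $k+1$ single-antenna receivers is studied. The transmitter knows the channels of $k<M$ receivers. The channel of the last receiver is drawn independently at each time, and its direction has a law of dimension at least $s$ that gives no mass to hyperplanes. We determine the largest possible sum degrees of freedom (DoF) for every $M$, $k$ and $s$. Writing $s=M-j+\sigma$ with $j$ an integer and $0\le\sigma\le1$, it equals

$$k+1-\min\Big\{1,\ \frac{k+\sigma}{j},\ \frac{k}{j-1}\Big\}.$$

At $s=0$ this is the value known for finitely many states. At $s=M-k$ the gain of interference alignment disappears. Between these points the DoF falls along a staircase of slopes and plateaus. The converse rests on a sharp projection inequality in $\mathbb R^M$, which we derive from the planar Furstenberg theorem of Ren and Wang.

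**Keywords:** Broadcast channel, channel uncertainty, interference alignment, projection theorems, Diophantine approximation.

## I. Introduction

Fix $1\le k\le M-1$ and consider the real channel

$$y_r[m]=\mathbf h_r^{T}\mathbf x[m]+z_r[m]\quad(r=1,\dots,k),\qquad y_0[m]=\mathbf g[m]^{T}\mathbf x[m]+z_0[m].\tag{1}$$

The input $\mathbf x[m]\in\mathbb R^M$ has average power at most $P$, and the noises are independent standard Gaussians. Each receiver wants its own message. The vectors $\mathbf h_r$ are linearly independent and known to everyone, and $\mathbf H$ is the matrix with rows $\mathbf h_r^T$. The states $\mathbf g[m]$ are i.i.d., with norm between two positive constants. Receiver 0 observes them, while the transmitter knows only their law. There is no feedback. Logarithms are binary, and the sum DoF is

$$d=\limsup_{P\to\infty}\frac{C_{\rm sum}}{\frac12\log P}.$$

Let $\theta$ be the direction of $\mathbf g$, a point of the projective space of dimension $M-1$, and let $\nu$ be its law. We say that $\nu$ is *in general position* if it gives no mass to any hyperplane. It has *dimension at least $s$* if, for every $u<s$,

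$$\nu\{\theta:\nu(B(\theta,\delta))>\delta^{u}\}\to0\qquad(\delta\to0).$$

This holds, for example, if every ball of radius $\rho$ has mass $O(\rho^s)$.

Lapidoth, Shamai and Wigger [1] conjectured that channel uncertainty destroys the multiplexing gain. Weingarten, Shamai and Kramer [2] expected the same from a large finite set of states. Maddah-Ali [3] and Gou, Jafar and Wang [4] refuted the second conjecture by real interference alignment. With at least $M$ generic states for the uncertain receiver, the DoF is $2-1/M$ for $k=1$ and $M-1+1/M$ for $k=M-1$, however many states there are. Davoodi and Jafar [5] then proved the collapse for states with a bounded density.

These results treat the two extremes of uncertainty and leave open how much of it alignment can withstand. The bound of [5] allows the peak of the density to grow with $P$. For $M=2$ and a law of dimension $s$ smoothed at the noise scale, it gives $2-s$, which is worse than the finite-state value $3/2$ when $s<1/2$. Fractal measures have been used as channel inputs [6], but we know of no sharp result for fractal channel states.

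We answer the question through the geometry of projections. The main external tool is the theorem of Ren and Wang [7], which builds on work of Orponen and Shmerkin [8]. For $k=1$ and $s\ge M-2$, the projection estimate we need is essentially known [7], [9]. For smaller $s$, He [10] obtained a small improvement on the linear-algebra bound, assuming quantitative non-concentration near hyperplanes. To our knowledge the sharp estimate proved here is new. Its discrete model is the hyperplane incidence theorem of Elekes and Tóth [11], from which we take the idea of slicing and then applying a planar bound.

## II. Main Contributions

For $0\le s\le M-1$, write $s=M-j+\sigma$ with $j\in\{2,\dots,M\}$ and $\sigma\in[0,1]$, and set

$$\beta(s)=\min\Big\{1,\ \frac{k+\sigma}{j},\ \frac{k}{j-1}\Big\}.\tag{2}$$

The two representations of an integer $s$ give the same value.

**Theorem 1.** *For every $\mathbf H$ and $s$, there is a law of the states, with $\nu$ in general position and of dimension at least $s$, for which $d\ge k+1-\beta(s)$.*

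The transmitter serves the known receivers with one common lattice. Every state is close to a rational vector, so this lattice occupies only the fraction $\beta(s)$ of the signal space of receiver 0.

**Theorem 2.** *If $\nu$ is in general position and has dimension at least $s$, then $d\le k+1-\beta(s)$.*

Thus the best DoF at dimension $s$ is exactly $k+1-\beta(s)$. Some cases are:

| Setting | Range | Best DoF |
|---|---|---|
| $M=2,\ k=1$ | $0\le s\le1$ | $(3-s)/2$ |
| $k=M-1$ | $0\le s\le1$ | $M-1+(1-s)/M$ |
| $M=3,\ k=1$ | $0\le s\le1/2$ | $(5-s)/3$ |
| | $1/2\le s\le1$ | $3/2$ |
| | $1\le s\le2$ | $2-s/2$ |

At $s=0$ we recover the values of [2]–[4], and every positive dimension costs DoF. The bound reaches $k$, which zero-forcing achieves without receiver 0, exactly when $s\ge M-k$. So the collapse does not require a density.

**Theorem 3.** *Let $\nu$ be as in Theorem 2, and represent $\theta$ by a unit vector. As $\delta\to0$ through powers of 2,*

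$$H(\lfloor \mathbf HX/\delta\rfloor)-H(\lfloor\theta^TX/\delta\rfloor\mid\theta)\le\big(k-\beta(s)+o(1)\big)\log\frac1\delta,$$

*uniformly over all random $X\in[0,1]^M$ independent of $\theta$.*

This inequality bounds the gain of every alignment scheme, linear or not.

**Remark.** Theorem 2 also applies to codes that must work for every sequence of states from a set supporting such a $\nu$. Its proof uses independence over time, and we do not prove it for a state frozen over the whole codeword. Theorem 1 concerns a particular law and a sequence of powers. We make no claim about complex channels.

## III. Alignment Against a Fractal Set of States: Achievable Scheme for Theorem 1

If $\beta(s)=1$, zero-forcing suffices. Otherwise it is enough to construct, for $k<j\le M$ and $0\le\sigma<1$, a law in general position, of dimension at least $M-j+\sigma$, with

$$d\ge k+1-\frac{k+\sigma}{j}.$$

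The term $k/(j-1)$ in (2) is then covered by the pair $(j-1,0)$.

### A. The Known Channels

An invertible change of input coordinates preserves the DoF and the hypotheses on $\nu$. We may therefore take $\mathbf H=[\,\mathbf I_k\ \ \mathbf A\ \ \mathbf 0\,]$, with $\mathbf A\in[0,1]^{k\times(j-k)}$ of our choice.

By Groshev's theorem and the transference lemma [12, Lemma 3], almost every $\mathbf A$ has the following property. For every $\epsilon>0$ and all large $B$, each point of $\mathbb R^k$ is within $B^{-(j-k)/k+\epsilon}$ of a point $\mathbf p+\mathbf A\mathbf q$, where $\mathbf p,\mathbf q$ are integer vectors and $|\mathbf q|\le B$. Fix such an $\mathbf A$. Then every $\mathbf u\in[0,1]^k$ has a vector $\boldsymbol\lambda\in\mathbb Z^j\times\{0\}^{M-j}$ with

$$|\boldsymbol\lambda|=O(B),\qquad|\mathbf H\boldsymbol\lambda/B-\mathbf u|\le B^{-j/k+\epsilon}.\tag{3}$$

### B. Choosing the States

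Let $\mathbf g=(\varphi,1,\chi)$, where $\chi$ is uniform on $[0,1]^{M-j}$ and independent of $\varphi\in\mathbb R^{j-1}$. We build the law of $\varphi$ by a Jarník-type construction, of the kind used for sharp examples in projection theory [13].

Stage 0 is the cube $[0,1/(2k)]^{j-1}$, with side $\delta_0$ and mass 1. At stage $n$, put $\sigma_n=\sigma+(1-\sigma)/(n+1)$, choose a very large $N=N_n$, and set $\delta_n=N^{-j/\sigma_n}$. In the middle half of each cube $Q$ of stage $n-1$, take all points $\mathbf a/q$ with $q\in[N,2N]$ prime, $\mathbf a\in\mathbb Z^{j-1}$ and $q\nmid a_1$. Center a cube of side $\delta_n$ at each of them, and share the mass of $Q$ equally.

The centers are at least $1/(4N^2)$ apart, so the new cubes are disjoint. Each has mass at most $C_nN^{-j}\log N$, where $C_n$ depends only on earlier stages. We check that the limit measure gives mass $O(\rho^\sigma)$ to every ball of radius $\rho$.

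- Let $\delta_n\le\rho\le1/N$. The first coordinate of a center determines $q$, so the ball meets $O(1+\rho N^2)$ new cubes. Its mass is $O(C_n\rho^{\sigma_n}\log N)$, which is at most $\rho^\sigma$ when $N$ is large.
- Let $1/N\le\rho\le\delta_{n-1}$. The ball meets $O(1)$ cubes of stage $n-1$ and takes a fraction $O(\rho/\delta_{n-1})$ of each. These cubes have mass $O(\delta_{n-1}^\sigma)$ by the first case, so the total is $O(\rho^\sigma)$.

An affine hyperplane meets a fraction $O(1/(N\delta_{n-1}))$ of the new cubes in each $Q$, and this tends to zero. Hence $\nu$ is in general position and has dimension at least $M-j+\sigma$.

### C. Encoding

Put $\delta=\delta_n$ and $B=\lceil\delta^{-k/j}\rceil$. Let $u_1,\dots,u_k$ be independent and uniform on a grid of spacing $\delta^{1-2\epsilon}$ in $[0,1]$, and let $u_0$ be independent and uniform on $[0,1]$. Choose $\boldsymbol\lambda$ from $(u_1,\dots,u_k)$ by (3).

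Let $\mathbf e$ be the last basis vector of $\mathbb R^{j-k}$, and put $\mathbf v=(-\mathbf A\mathbf e,\mathbf e,\mathbf 0)$. Then $\mathbf H\mathbf v=0$, and $\mathbf g^T\mathbf v\ge1/2$ for every state. The transmitter sends

$$\mathbf x=\delta^{-1}(\boldsymbol\lambda/B+u_0\mathbf v),$$

which has power $O(\delta^{-2})$.

### D. Received Signals and Rates

With independent random codebooks, the rates $I(u_r;y_r)$ and $I(u_0;y_0\mid\mathbf g)$ are achievable.

Receiver $r\ge1$ observes $\delta^{-1}u_r+O(\delta^{-\epsilon})+z_r$, on a grid of spacing $\delta^{-2\epsilon}$. It detects $u_r$ with vanishing error probability, so $I(u_r;y_r)\ge(1-2\epsilon-o(1))\log(1/\delta)$.

At receiver 0, $\varphi$ is within $O(\delta)$ of some $\mathbf a/q$. Hence $\mathbf g^T\boldsymbol\lambda/B$ is within $O(\delta)$ of a bounded multiple of $1/(qB)$. There are $O(NB)$ such multiples, which gives

$$h(y_0\mid u_0,\mathbf g)\le\log(NB)+O(1).$$

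Also $h(y_0\mid\mathbf g)\ge\log(1/\delta)-1$. Since $NB=O(\delta^{-(k+\sigma_n)/j})$,

$$I(u_0;y_0\mid\mathbf g)\ge\Big(1-\frac{k+\sigma_n}{j}\Big)\log\frac1\delta-O(1).$$

Letting $n\to\infty$ and then $\epsilon\to0$ proves Theorem 1. ∎

## IV. Outer Bound: Converse for Theorem 2

We deduce Theorem 2 from Theorem 3. Let $\mathbf y=(y_1,\dots,y_k)$, and let $W_0$ be the message of receiver 0. For a code of length $n$, Fano's inequality gives

$$nR_{\rm sum}\le\frac n2\log P+h(\mathbf y^n\mid W_0)-h(y_0^n\mid W_0,\mathbf g^n)+O(n),\tag{4}$$

with an implied constant independent of $P$.

We use the telescoping argument of Csiszár and Körner [14]. Put

$$A_m=h(\mathbf y^m,y_{0,m+1}^n\mid W_0,\mathbf g_{m+1}^n),\qquad T_m=(W_0,\mathbf y^{m-1},y_{0,m+1}^n,\mathbf g_{m+1}^n).$$

The state $\mathbf g[m]$ and the noises at time $m$ are independent of $(\mathbf x[m],T_m)$. Therefore

$$A_m-A_{m-1}=h(\mathbf y[m]\mid T_m)-h(y_0[m]\mid\mathbf g[m],T_m).$$

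The difference of entropies in (4) is $A_n-A_0$. Taking $m$ uniform and $T=(m,T_m)$, we obtain

$$R_{\rm sum}\le\tfrac12\log P+I(\mathbf x;\mathbf y\mid T)-I(\mathbf x;y_0\mid\m‌bf g,T)+O(1),\tag{5}$$

where $\mathbb E|\mathbf x|^2\le P$ and $\mathbf g$ is independent of $(\mathbf x,T)$.

Choose a power of two $\delta$ with $P\le\delta^{-2}<4P$. Write $\delta\mathbf x=\mathbf n+X$, with $\mathbf n\in\mathbb Z^M$ and $X\in[0,1)^M$. The power constraint gives $H(\mathbf n)=O(1)$, so adding $\mathbf n$ to $T$ changes (5) by $O(1)$.

For any bounded random vector $V$ of fixed dimension and independent standard Gaussian $Z$,

$$I(V;V+Z)=H(\lfloor V\rfloor)+O(1),$$

with an error depending only on the dimension. Indeed, both $H(\lfloor V\rfloor\mid V+Z)$ and $I(V;V+Z\mid\lfloor V\rfloor)$ are bounded. Rescaling by $|\mathbf g|$ also changes the quantized entropy by $O(1)$. Theorem 3, applied for each value of $(T,\mathbf n)$, now bounds the difference in (5) by $(k-\beta(s)+o(1))\frac12\log P$. ∎

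## V. Projections Along Uncertain Directions: Proof of Theorem 3

### A. Information Exponents

Let $\delta\to0$ along a sequence of powers of 2. Random variables may depend on $\delta$, and all random points are tight. For a point $A$ and $r\in[0,1]$, let $A_r$ be the dyadic cube of side approximately $\delta^r$ containing $A$. A subspace is recorded by its projection matrix. A line is recorded by its direction and its point nearest the origin. We write $\Pi_E$ for orthogonal projection onto $E$.

For discrete $A$ and arbitrary $W$, consider the random variable

$$\imath(A|W)=\frac{\log\mathbb P(A|W)}{\log\delta}.$$

Each argument involves countably many of these, since $r$ may be taken rational. We pass to a subsequence on which they converge jointly in law, and write $[A|W]$ for the limit. Relations between these *brackets* hold almost surely. We use four facts.

**(F1)** The chain rule holds: $[A,B|W]=[A|W]+[B|A,W]$.

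**(F2)** For any conditional mass function $Q$, Markov's inequality gives

$$\mathbb P\{Q(A|W)>\delta^{-\epsilon}\mathbb P(A|W)\}\le\delta^\epsilon.$$

Suitable choices of $Q$ have three consequences. Conditioning does not increase a bracket. If $W$ confines $A$ to $O(\delta^{-a})$ values, then $[A|W]\le a$. Finally, with probability tending to one, the ball of radius $O(\delta^r)$ about $A$ has at most $\delta^{-\epsilon}$ times the conditional mass of $A_r$, for all $r$ at once.

**(F3)** Suppose that $(A,W)$ confines $B$ to $O(1)$ values outside events of arbitrarily small probability. Then $[B|A,W]=0$, and $B$ can be added to any bracket containing $A$ and $W$. We say that $(A,W)$ *determines* $B$. This covers maps whose local Lipschitz constants are tight.

**(F4)** Let $\imath$ be a function of independent variables $V,\xi$, and let $\imath'$ be obtained by resampling $\xi$. Then $\mathbb P\{\imath>v,\imath'>v\}\ge\mathbb P\{\imath>v\}^2$. So if a bracket exceeds $v$ with positive probability, then it and its resampled copy are both at least $v$ with positive probability. The same holds with the inequalities reversed.

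Put $\langle A;B|W\rangle=[A|W]-[A|B,W]$. By (F1)–(F3), this quantity is nonnegative, is symmetric when $A$ and $B$ are discrete, and obeys the chain rule and data processing. It vanishes under conditional independence.

We call $A$ *$(t,\eta)$-spread given $W$* if $[A_r|W]\ge tr-\eta$ for all $r$, and *$t$-spread* if $\eta=0$. Finally, let

$$\psi_\sigma(t)=\min\{t,\ (t+\sigma)/2,\ 1\}.$$

### B. From the Plane to Higher Dimensions

The first three lemmas are proved in the Appendix. Lemma 1 restates the Ren–Wang theorem. Lemmas 2 and 3 are versions of the classical projection and slicing arguments [13].

**Lemma 1.** *Let $0<\sigma\le1$, $0<t\le2$ and $\epsilon>0$. There is $\eta>0$ with the following property. Let $p$ be a random point of the plane, and let $\ell$ be a random line through $p$ whose direction is $\sigma$-spread given $(p_1,W)$. On the event that $p$ is $(t,\eta)$-spread given $W$, we have $\langle p_1;\ell_1|W\rangle\ge\psi_\sigma(t)-\epsilon$.*

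**Lemma 2.** *Let $p\in\mathbb R^D$, and let $E$ be a random $m$-dimensional subspace with $[E_1|p_1,W]=m(D-m)$. Then*

$$[(\Pi_Ep)_r|E_1,W]\ge\inf_{0\le\rho\le r}\big([p_\rho|W]+m(r-\rho)\big).$$

**Lemma 3.** *Let $e$ be a direction in $\mathbb R^D$ that is $(D-2+\sigma)$-spread given $V$. Using fresh randomness, choose $E$ uniformly among the 2-planes containing a fixed representative of $e_1$. Then $[E_1|V]=2(D-2)$, and $e$ is $\sigma$-spread given $(E_1,V)$.*

We now transfer Lemma 1 to $\mathbb R^D$. A reduction to the plane of this kind appears in [9].

**Lemma 4.** *Let $D\ge2$, $0<\sigma\le1$ and $0<t\le2$. Let $p\in\mathbb R^D$, and let the direction $e$ be $(D-2+\sigma)$-spread given $(p_1,W)$.*

*(a) For every $\epsilon>0$ there is $\eta=\eta(\sigma,t,\epsilon)>0$ such that, on the event that $p$ is $(t,\eta)$-spread given $W$,*

$$\langle p_1;e,(\Pi_ep)_1|W\rangle\ge\psi_\sigma(t)-\epsilon.$$

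*(b) If $p$ is $(D-2+t)$-spread given $W$, then the line $L$ through $p$ with direction $e$ satisfies*

$$\langle p_1;L_1|W\rangle\ge D-2+\psi_\sigma(t).$$

*Proof.* Choose $E$ as in Lemma 3, with $V=(p_1,W)$. Then Lemma 2 applies to $E$ and to $E^\perp$, and $\langle p_1;E_1|W\rangle=0$. When applying Lemma 1, we use a fixed representative of the relevant plane. This moves points and directions by $O(\delta)$, which is harmless by (F3).

(a) By Lemma 2, $\Pi_Ep$ is $(t,\eta)$-spread given $(E_1,W)$ on the stated event. Let $\ell\subset E$ be the line through $\Pi_Ep$ perpendicular to $e$. Its direction is $\sigma$-spread given $(p_1,E_1,W)$, hence also given $((\Pi_Ep)_1,E_1,W)$.

Given $e$, the plane $E$ is independent of $(p,W)$. Also, $(e,(\Pi_ep)_1,E_1)$ determines $\ell_1$. So Lemma 1 gives

$$\langle p_1;e,(\Pi_ep)_1|W\rangle\ge\langle(\Pi_Ep)_1;\ell_1|E_1,W\rangle\ge\psi_\sigma(t)-\epsilon.$$

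(b) Put $F=(\Pi_{E^\perp}p)_1$. Lemma 2, with side information $(p_a,W)$, gives

$$[F|p_a,E_1,W]\ge D-2+ta-[p_a|W]\qquad(0\le a\le1).$$

Since $[p_a|E_1,W]=[p_a|W]$, it follows that $[p_a,F|E_1,W]\ge D-2+ta$. On the other hand, $[F|E_1,W]\le D-2$. So equality holds in the last bound, and $p$ is $t$-spread given $(F,E_1,W)$.

The pair $(F,E_1)$ specifies the plane $p+E$ to accuracy $O(\delta)$, and $e$ is $\sigma$-spread given $(p_1,F,E_1,W)$. Moreover, $E$ is independent of $(p,W)$ given $L_1$, and $(L_1,E_1)$ determines $F$. Applying Lemma 1 in $p+E$ and letting $\epsilon\to0$,

$$\langle p_1;L_1|W\rangle=\langle p_1;F|E_1,W\rangle+\langle p_1;L_1|F,E_1,W\rangle\ge D-2+\psi_\sigma(t).\qquad∎$$

### C. Projecting One State from Other States

Let $\theta,\theta^1,\theta^2,\dots$ be independent with law $\nu$. By general position, any $M$ of them are almost surely linearly independent. For $|S|<M$, let $\pi_S\theta$ be the direction of the component of $\theta$ orthogonal to $\theta^S=(\theta^a)_{a\in S}$. It lies in a projective space of dimension $M-1-|S|$.

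The next proposition is a form of the radial projection theorems of Orponen, Shmerkin and Wang [15] and Ren [16]. We give a direct proof of the version we need.

**Proposition 1.** *The direction $\pi_S\theta$ is $\min\{s,M-1-|S|\}$-spread given $\theta^S$.*

*Proof.* Let $f(S)=[(\pi_S\theta)_1|\theta^S]$. Conditioning on further $\theta^a$ does not change this bracket. For $|S|=l$, let $u_l$ be the infimum of $\operatorname{ess\,inf}f(S)$ over all sequences $\delta\to0$. Applying this definition to the sequence $\delta^r$ shows that $\pi_S\theta$ is $u_l$-spread given $\theta^S$. The sequence $u_l$ is nonincreasing, with $u_0\ge s$ and $u_{M-1}=0$.

We first show that it is concave. Let $S,S'$ have size $l\in[1,M-2]$ and differ in one element. Given the centers, each of $(\pi_S\theta)_1$ and $(\pi_{S'}\theta)_1$ determines $(\pi_{S\cup S'}\theta)_1$. Together they determine $(\pi_{S\cap S'}\theta)_1$, as the intersection of two distinct lines. Hence

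$$f(S\cap S')+f(S\cup S')\le f(S)+f(S').$$

By (F4), $u_{l-1}+u_{l+1}\le2u_l$.

Suppose the proposition fails. Take the largest $l$ with $u_l<\min\{s,M-1-l\}$, and put $D=M-l$. Then $1\le l\le M-2$ and $u_{l+1}\ge D-2$. Since $u_l<u_0$, concavity gives $u_{l-1}>u_l>u_{l+1}$. Thus

$$u_l=D-2+\tau,\qquad u_{l-1}=D-2+t,\qquad 0<\tau<1,\quad \tau<t\le2.$$

Let $W=(\theta^1,\dots,\theta^{l-1})$. Let $p,q\in\mathbb R^D$ be the projections of $\theta^l$ and $\theta$ from these centers, in an affine chart. Given $W$, they are independent, identically distributed and $u_{l-1}$-spread.

Let $L$ be the line joining them. Given $(p,W)$, its direction is a projective image of $\pi_{\{1,\dots,l\}}\theta$, and so is $u_l$-spread. Independence and Lemma 4(b) give

$$[L_1|q,W]\ge\langle p_1;L_1|q,W\rangle\ge\langle p_1;L_1|W\rangle\ge D-2+\psi_\tau(t).$$

By symmetry, the left side has the law of $f(\{1,\dots,l\})$. The inequality holds along every sequence, so $\tau\ge\psi_\tau(t)$. This is impossible, because $\tau<\min\{t,1\}$. ∎

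### D. The Extremal Argument

Call a sequence of pairs $(X,W)$ *admissible* if it is independent of the states, $X\in[0,1]^M$, and

$$[X_1|X_r,W]\le k(1-r)\qquad(0\le r\le1).\tag{6}$$

Let $x^a=(\theta^a,(\Pi_{\theta^a}X)_1)$ be the observation in state $\theta^a$, and put

$$G(S)=[X_1|x^S,W].$$

For $|S|=i$, let $\gamma_i$ be the supremum of $\operatorname{ess\,sup}G(S)$ over all admissible sequences. It measures how much can remain hidden after $i$ observations. The uniform law on a $k$-dimensional cube shows that $\gamma_0=k$.

**Proposition 2.** $\gamma_1\le k-\beta(s)$.

*Proof.* Put $b=k-\gamma_1$.

*Step 1: convexity.* For $a\notin S$,

$$G(S)-G(S\cup\{a\})=[(\Pi_{\theta^a}X)_1|\theta^a,x^S,W],\tag{7}$$

and the right side does not increase as $S$ grows. So if $S,S'$ differ in one element, then $G(S)+G(S')\le G(S\cap S')+G(S\cup S')$. By (F4), $2\gamma_i\le\gamma_{i-1}+\gamma_{i+1}$. Consequently

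$$\gamma_{i-1}-\gamma_i\le b,\qquad\gamma_i\ge k-ib.\tag{8}$$

Any $M$ observations determine $X_1$, so $\gamma_M=0$ and $b\ge k/M$. This settles $s=0$. From now on, write $s=M-j+\sigma$ with $0<\sigma\le1$.

*Step 2: extremal slices are spread.* Fix $r<1$ and rescale the cube $X_r$ to unit size. With side information $(W,X_r)$ and resolution $\delta^{1-r}$, the rescaled sequence is again admissible. Therefore, for $|S|=i$,

$$[X_1|X_r,x^S,W]\le\gamma_i(1-r).$$

By the chain rule, on the event $G(S)\ge\gamma_i-\eta$,

$$[X_r|x^S,W]\ge\gamma_ir-\eta\qquad\text{for all }r.\tag{9}$$

*Step 3: the case $j\ge3$.* Take $i=j-2$. We claim that

$$\gamma_{i-1}\ge\gamma_i+\psi_\sigma(\gamma_i).\tag{10}$$

This is clear if $\gamma_i=0$. Otherwise fix $\epsilon>0$, and take $\eta\le\epsilon$ from Lemma 4(a) with $t=\min\{\gamma_i,2\}$. Let $S'$ be obtained from $S$ by replacing one index with a new index $a$. By (F4), some admissible sequence has both $G(S)\ge\gamma_i-\eta$ and $G(S')\ge\gamma_i-\eta$ on an event of positive probability.

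Let $U$ be the orthogonal complement of $\theta^S$. Its dimension is $D=M-j+2$. Put $p=\Pi_UX$, $e=\pi_S\theta^a$ and $W^*=(x^S,W)$. We have three facts.

- Given $W^*$, the cubes $p_r$ and $X_r$ determine each other. By (9), $p$ is $(t,\eta)$-spread on our event.
- Given $W^*$, the direction $e$ is independent of $p$. By Proposition 1, it is $(D-2+\sigma)$-spread.
- Given $(\theta^a,W^*)$, the cubes $(\Pi_ep)_1$ and $(\Pi_{\theta^a}X)_1$ determine each other.

Lemma 4(a) therefore gives, on this event,

$$[(\Pi_{\theta^a}X)_1|\theta^a,x^S,W]\ge\psi_\sigma(\gamma_i)-\epsilon.$$

The bound persists when $S$ is replaced by $S\cap S'$. By (7),

$$G(S\cap S')\ge G(S')+\psi_\sigma(\gamma_i)-\epsilon\ge\gamma_i+\psi_\sigma(\gamma_i)-2\epsilon.$$

This proves (10). Combining it with (8) gives $b\ge\psi_\sigma(k-ib)$. So one of

$$b\ge k-ib,\qquad 2b\ge k-ib+\sigma,\qquad b\ge1$$

holds. Since $i=j-2$, this says that $b\ge\beta(s)$.

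*Step 4: the case $j=2$.* Here $\beta(s)=\psi_\sigma(k)$, and we spread $X$ by a random translation. Fix $\epsilon>0$, and take $\eta\le\epsilon$ from Lemma 4(a) with $t=\min\{k,2\}$. For $a\in[0,k]$, let $\Lambda$ be a list of $J=\lceil\delta^{a-k}\rceil$ independent uniform points of $[0,1]^M$. Put $\tilde X=X+\xi$, where $\xi$ is a uniformly chosen entry of $\Lambda$.

Given $(X,W)$, the expectation of $\mathbb P(\tilde X_r|W,\Lambda)$ is at most

$$J^{-1}\mu\big(B(X,C\delta^r)\big)+O(\delta^{Mr}),$$

where $\mu$ is the law of $X$ given $W$. The first term comes from the chosen entry of $\Lambda$, and the second from the other entries. Markov's inequality and (F2) give

$$[\tilde X_r|W,\Lambda]\ge\min\{[X_r|W]+k-a,\ Mr\}.$$

On the event $|[X_1|W]-a|\le\eta$, condition (6) shows that the right side is at least $kr-\eta$. Lemma 4(a), with $D=M$ and $e=\theta$, now gives

$$\psi_\sigma(k)-\epsilon\le[(\Pi_\theta\tilde X)_1|\theta,W,\Lambda]\le[(\Pi_\theta X)_1|\theta,W]+k-a.$$

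By (7), $G(\{1\})\le k-\psi_\sigma(k)+2\epsilon$ on this event. Finitely many values of $a$ cover all outcomes, and $\epsilon$ is arbitrary. ∎

### E. Completion of the Proof

Let $Y=\lfloor\mathbf HX/\delta\rfloor$. For each value $y$, sample a point $X^y$ from the law of $X$ given $Y=y$, independently of everything else. Put $W=(X^y)_y$, and replace $X$ by $X^Y$. The law of $(X,Y)$ is unchanged, $W$ is independent of $Y$, and $X$ is now a function of $(Y,W)$.

Given $X_r$, the variable $Y$ takes $O(\delta^{-k(1-r)})$ values. So every sequence constructed in this way is admissible. Moreover,

$$H(Y)-H(\lfloor\theta^TX/\delta\rfloor\mid\theta)\le H(X_1|W)-H((\Pi_\theta X)_1|\theta,W)+O(1)\le H(X_1|x^1,W)+O(1).$$

Since $X_1$ takes $O(\delta^{-M})$ values, the variables $\imath(X_1|x^1,W)$ are uniformly integrable. If Theorem 3 failed along some sequence, a subsequential limit would have $\mathbb E\,G(\{1\})>k-\beta(s)$. This contradicts Proposition 2. ∎

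## Appendix: Proofs of Lemmas 1–3

### A. Proof of Lemma 1

A family of dyadic $\delta$-squares is a *$(\delta,t,C)$-set* if every ball of radius $\rho\ge\delta$ meets at most a fraction $C\rho^t$ of its members. The same term applies to $\delta$-tubes, viewed as squares in the slope–intercept plane.

**Theorem (Ren–Wang [7, Theorem 4.1]).** *For $0<\sigma\le1$, $0<t\le2$ and $\epsilon>0$, there is $\eta_0>0$ such that the following holds for small $\delta$. Let $\mathcal P$ be a nonempty $(\delta,t,\delta^{-\eta_0})$-set in the unit square. For each $p\in\mathcal P$, let $\mathcal T(p)$ be a $(\delta,\sigma,\delta^{-\eta_0})$-set of $N$ dyadic $\delta$-tubes meeting $p$. Then $\bigcup_p\mathcal T(p)$ has at least $N\delta^{\epsilon-\psi_\sigma(t)}$ members.*

Apply this with $\epsilon/2$, and take $\eta=\eta_0/5$. Let $e$ be the direction of $\ell$, and suppose that the lemma fails. Then, for arbitrarily small $\delta$, the following hold together with probability bounded below:

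$$\imath(p_r|W)\ge tr-3\eta,\qquad\imath(e_r|p_1,W)\ge\sigma r-3\eta\qquad\text{for all }r,$$

$$\imath(\ell_1|W)-\imath(e_1|p_1,W)<\psi_\sigma(t)-\epsilon.\tag{11}$$

Here monotonicity in $r$ reduces "all $r$" to a finite grid. We may also assume that $p$ and the slope of $\ell$ are bounded.

Fix a value of $W$ for which this event keeps its probability, and put $\Delta=\log(1/\delta)$. By pigeonholing, there is a subevent of probability at least $\Delta^{-4}$ on which $\mathbb P(p_1)$, $\mathbb P(e_1|p_1)$ and $\mathbb P(\ell_1)$ are within a factor 2 of constants $m_p$, $m_e$ and $m_\ell$.

Keep the squares $p_1$ given which the subevent has probability at least $\Delta^{-4}/2$. There are $\Omega(\Delta^{-4}/m_p)$ of them, and they form a $(\delta,t,\delta^{-\eta_0})$-set. Through each we can select $N=\Omega(\Delta^{-4}/m_e)$ tubes of the subevent, forming a $(\delta,\sigma,\delta^{-\eta_0})$-set. There are only $O(1/m_\ell)$ such tubes in total. The theorem gives

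$$m_e/m_\ell=\Omega\big(\Delta^{-4}\delta^{\epsilon/2-\psi_\sigma(t)}\big),$$

which contradicts (11). ∎

### B. Proof of Lemma 2

Fix $W$. Let $\mu$ be the law of $p$, restricted to a large ball that contains $p$ with probability close to one. Put

$$f(p,E)=\mu\{p':|\Pi_E(p'-p)|\le C\delta^r\}.$$

For $v\ne0$, the subspaces with $|\Pi_Ev|\le\rho|v|$ have invariant measure $O(\rho^m)$. Splitting $|p'-p|$ dyadically, the invariant mean of $f(p,\cdot)$ is therefore at most a constant times

$$\Sigma=\sum_{\rho\le r}\mu\big(B(p,C'\delta^\rho)\big)\,\delta^{m(r-\rho)},$$

where $\delta^\rho$ runs over powers of 2. By (F2), the limit of $\log\Sigma/\log\delta$ is at least the infimum $I$ in the lemma.

Apply Markov's inequality, with a larger $C$ to cover whole cubes. The subspaces with $f>\delta^{-\epsilon}\Sigma$ then lie in $O(\delta^{\epsilon-m(D-m)})$ cubes, which are determined by $(p_1,W)$. By the hypothesis and (F2), $E$ avoids these cubes with probability tending to one.

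Now use (F2) with $Q$ equal to $\mu$ conditioned on the $\delta$-cubes compatible with $((\Pi_Ep)_r,E_1)$. This gives

$$[p_1|(\Pi_Ep)_r,E_1,W]\le[p_1|W]-I.$$

The hypothesis also gives $[p_1|E_1,W]=[p_1|W]$. The chain rule finishes the proof. ∎

### C. Proof of Lemma 3

Fix $V$, and let $\lambda$ be the law of $e$. Given its direction, the plane $E$ is uniform on a manifold of dimension $D-2$. Hence

$$\mathbb P(e_r,E_1|V)\le C\delta^{D-2}\,\lambda\{e'\in B(e,C\delta^r):\operatorname{dist}(e',E)\le C\delta\}.$$

If $\operatorname{dist}(e,e')$ is about $\delta^\rho$, then $\operatorname{dist}(e',E)\le C\delta$ has probability $O(\delta^{(1-\rho)(D-2)})$ given $e$. By (F2) and the hypothesis, the conditional mean of the right side is, with probability tending to one, at most

$$\delta^{D-2-\epsilon}\sum_{r\le\rho\le1}\delta^{(D-2+\sigma)\rho+(1-\rho)(D-2)}\le\delta^{2(D-2)+\sigma r-2\epsilon}.$$

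Markov's inequality gives $[e_r,E_1|V]\ge2(D-2)+\sigma r$. Since $[E_1|V]\le2(D-2)$, both claims follow. ∎
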